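\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Generalized rational first integrals by counting]
{A counting proof of the resonance bound\\
for generalized rational first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cong, Llibre and Zhang proved that, near a singularity, an analytic
differential system has at most as many functionally independent
generalized rational first integrals as the rank of its resonant
lattice. We give a short self--contained proof, which uses neither
Ziglin's lemma nor normal forms. The key point is that a polynomial
of degree at most $N$ in the first integrals is determined by
$O(N^r)$ Taylor coefficients of its numerator, where $r$ is that rank.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

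A first integral defined near a singularity forces resonances among
the eigenvalues of the linear part. The sharp form of this principle
for quotients of analytic functions is the main theorem of Cong,
Llibre and Zhang \cite{CLZ}. The purpose of this paper is to prove
that theorem by an elementary dimension count.

\smallskip

Let
\begin{equation}\label{e1}
\dot x=f(x),\qquad x\in(\mathbb C^n,0),
\end{equation}
be an analytic differential system, with vector field
$\mathcal X=\sum_i f_i\,\partial_{x_i}$. Denote by $K$ the field of
quotients $G/H$ of analytic germs at $0$, with $H\not\equiv0$. We call
$F\in K$ a {\it generalized rational first integral} of \eqref{e1} if
$\mathcal XF=0$. Elements $F_1,\ldots,F_m$ of $K$ are {\it
functionally independent} if their gradients have rank $m$ almost
everywhere, that is, if some $m\times m$ minor of their Jacobian
matrix is a non--zero element of $K$.

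\smallskip

We write $\mathbb Z^+=\{0,1,2,\ldots\}$,
$x^{\mathbf k}=x_1^{k_1}\cdots x_n^{k_n}$,
$|\mathbf k|=\sum_ik_i$ and
$\langle\mathbf k,\lambda\rangle=\sum_ik_i\lambda_i$. The {\it rank}
of a subgroup of $\mathbb Z^n$ is the dimension of the subspace of
$\mathbb R^n$ that it spans.

\smallskip

Suppose that $f(0)=0$, and let $\lambda=(\lambda_1,\ldots,\lambda_n)$
be the eigenvalues of $Df(0)$. Poincar\'e \cite{Po} showed that a
non--constant analytic first integral requires a relation
$\langle\mathbf k,\lambda\rangle=0$ with
$0\ne\mathbf k\in(\mathbb Z^+)^n$. In 2007 Shi \cite{Sh} obtained the
analogue for rational first integrals, with
$\mathbf k\in\mathbb Z^n$. In 2008 Chen, Yi and Zhang \cite{CYZ}
bounded the number of independent analytic first integrals. In 2011
these results were unified as follows \cite[Theorem 1]{CLZ}.

\begin{theorem}\label{t1}
If $f(0)=0$, then system \eqref{e1} has at most $r$ functionally
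independent generalized rational first integrals in $(\mathbb C^n,0)$,
where $r$ is the rank of the resonant lattice
\[
\mathcal R=\{\mathbf k\in\mathbb Z^n:\
\langle\mathbf k,\lambda\rangle=0\}.
\]
\end{theorem}

The bound is attained by the system $\dot x_i=\lambda_ix_i$, which has
the first integrals $x^{\mathbf k}$ for $\mathbf k\in\mathcal R$.

\smallskip

We know of two earlier routes to Theorem \ref{t1}. The proof in
\cite{CLZ} rests on Ziglin's lemma \cite{Zi,BCRS}, which modifies the
first integrals until their lowest order terms become independent.
That lemma is obtained by a descent on Jacobians, using the
equivalence of algebraic and functional independence for rational
functions. A factorization and a spectral decomposition of the lowest
order terms then complete the proof.

\smallskip

The second route puts the system in Poincar\'e--Dulac normal form. It
then uses unique factorization of formal series, and Walcher's
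order--by--order normalization of cofactors \cite{Wa}, to show that
every first integral is preserved by $n-r$ independent diagonal vector
fields. See Zung \cite[Lemma 2.1]{Zu}, Jiang, Ratiu and Zung
\cite{JRZ}, and the related results in \cite{LWZ,RW}.

\smallskip

Our proof needs none of these tools. It uses a triangular form of
$Df(0)$, the chain rule, and the fact that an injective linear map
cannot lower dimension. The first integrals are never modified, and
their numerators and denominators need not be coprime. We simply
compare the number of polynomials of degree at most $N$ in the first
integrals with the number of monomials with which their numerators can
begin.

\smallskip

The ingredients have precedents. Lemma \ref{l1} below is the lowest
order argument of \cite{Po,Sh}, applied to a single monomial. Lemma
\ref{l2} is a zero estimate of a familiar kind: compare the linear
Chevalley estimates in \cite{Iz,ABM} and the use of Jacobians to
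control cancellation in \cite{SU}. Playing such an estimate against a
dimension count is classical, as in Siegel \cite{Si}, and counting
leading exponents is the basic device in the theory of
Newton--Okounkov bodies \cite{KK}. Our contribution is to combine
these ideas into a proof of Theorem \ref{t1}; we have not found this
proof in the literature.

\smallskip

The same count gives the version for maps, which Ferragut, Gasull and
Zhang \cite[Theorem 1]{FGZ} proved by means of Ziglin's lemma.

\begin{theorem}\label{t2}
Let $\Phi$ be a germ of analytic diffeomorphism of $(\mathbb C^n,0)$,
and let $\mu=(\mu_1,\ldots,\mu_n)$ be the eigenvalues of $D\Phi(0)$.
Then the number of functionally independent $F\in K$ with
$F\circ\Phi=F$ is at most the rank of
$\{\mathbf k\in\mathbb Z^n:\ \mu^{\mathbf k}=1\}$.
\end{theorem}

Theorem \ref{t1} is proved in Section \ref{s2}. In Section \ref{s3} we
prove Theorem \ref{t2} and recover from it the bounds of \cite{CLZ}
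for periodic orbits and periodic systems. The separate result of
\cite{CLZ} on Kowalevskaya exponents is not considered here.

\section{Proof of Theorem \ref{t1}}\label{s2}

Order the monomials by degree, and lexicographically within each
degree: $x^{\mathbf k}$ comes before $x^{\mathbf l}$ if the first
non--zero entry of
\[
(|\mathbf l|-|\mathbf k|,\ l_1-k_1,\ \ldots,\ l_n-k_n)
\]
is positive. This order is compatible with multiplication. The Taylor
series of an analytic germ $G\ne0$ has a first monomial, which we
denote by $x^{v(G)}$, and $v(GH)=v(G)+v(H)$. In an expression
$ax^{\mathbf k}+\cdots$ the dots stand for monomials that come after
$x^{\mathbf k}$.

\smallskip

After a linear change of variables $Df(0)$ is lower triangular, with
diagonal $\lambda$. Since $x_j$ comes after $x_i$ when $j<i$, this
means that
\begin{equation}\label{e2}
f_i=\lambda_ix_i+\cdots,\qquad i=1,\ldots,n.
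\end{equation}

\begin{lemma}\label{l1}
If $G$ and $H$ are non--zero analytic germs and $\mathcal X(G/H)=0$,
then $v(G)-v(H)\in\mathcal R$.
\end{lemma}

\begin{proof}
By \eqref{e2}, every monomial satisfies
$\mathcal Xx^{\mathbf k}=\langle\mathbf k,\lambda\rangle
x^{\mathbf k}+\cdots$. Hence, if $G=ax^{\mathbf k}+\cdots$ and
$H=bx^{\mathbf l}+\cdots$ with $ab\ne0$, then
\[
0=H\,\mathcal XG-G\,\mathcal XH
=ab\,\langle\mathbf k-\mathbf l,\lambda\rangle\,
x^{\mathbf k+\mathbf l}+\cdots.\qedhere
\]
\end{proof}

Let $d(G)=|v(G)|$ be the order of vanishing of $G$ at $0$, and extend
it to $K$ by $d(G/H)=d(G)-d(H)$ and $d(0)=+\infty$. For $U,V\in K$ we
have
\begin{equation}\label{e3}
\begin{gathered}
d(UV)=d(U)+d(V),\qquad d(U+V)\ge\min\{d(U),d(V)\},\\
d(\partial_{x_j}U)\ge d(U)-1.
\end{gathered}
\end{equation}
These rules are clear for analytic germs. They pass to $K$ by taking
common denominators and by the quotient rule.

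\begin{lemma}\label{l2}
Let $F_1,\ldots,F_m\in K$ be functionally independent, and put
$\mathbf F=(F_1,\ldots,F_m)$. There is an integer $C\ge0$ such that
every non--zero $P\in\mathbb C[z_1,\ldots,z_m]$ satisfies
\[
d(P(\mathbf F))\le C\deg P.
\]
In particular $P(\mathbf F)\ne0$.
\end{lemma}

\begin{proof}
The $n\times m$ matrix with columns $\partial_xF_1,\ldots,\partial_xF_m$
has rank $m$ over $K$, so it has a left inverse $(a_{ij})$ with entries
in $K$. By the chain rule, for every polynomial $P$,
\[
(\partial_{z_i}P)(\mathbf F)
=\sum_{j=1}^na_{ij}\,\partial_{x_j}\bigl(P(\mathbf F)\bigr).
\]
Choose an integer $C\ge0$ with $d(a_{ij})\ge1-C$ for all $i,j$. Then
\eqref{e3} gives
\[
d(P(\mathbf F))\le d\bigl((\partial_{z_i}P)(\mathbf F)\bigr)+C.
\]
The lemma follows by induction on $\deg P$: a non--zero constant has
$d=0$, and a non--constant $P$ has a non--zero partial derivative,
which is of smaller degree.
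\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $F_1,\ldots,F_m$ be functionally independent generalized rational
first integrals. Take a common denominator $H$ for them, and set
$c=C+d(H)$, with $C$ as in Lemma \ref{l2}.

\smallskip

Fix $N\ge1$. If $P\ne0$ is a polynomial of degree at most $N$, then
$G=H^NP(\mathbf F)$ is analytic. By Lemma \ref{l2}, $G\ne0$ and
$|v(G)|\le cN$. Since $\mathcal X(G/H^N)=\mathcal X(P(\mathbf F))=0$,
Lemma \ref{l1} shows that $v(G)$ belongs to
\[
S_N=\{\mathbf k\in(\mathbb Z^+)^n:\
|\mathbf k|\le cN,\ \ \mathbf k-Nv(H)\in\mathcal R\}.
\]
So the linear map which sends $P$ to the Taylor coefficients of
$H^NP(\mathbf F)$ with exponents in $S_N$ is injective on the
polynomials of degree at most $N$. These form a space of dimension
$\binom{N+m}{m}$.

\smallskip

The span of $\mathcal R$ has dimension $r$, so it projects injectively
onto some $r$ of the $n$ coordinates. Two points of $S_N$ differ by an
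element of $\mathcal R$. Hence a point of $S_N$ is determined by these
$r$ coordinates, each of which lies in $\{0,1,\ldots,cN\}$. Therefore
\[
\frac{N^m}{m!}\le\binom{N+m}{m}\le\#S_N\le(cN+1)^r.
\]
Letting $N\to\infty$ we obtain $m\le r$.
\end{proof}

Convergence played no role, so the proof applies equally to formal
vector fields and quotients of formal power series.

\section{Proof of Theorem \ref{t2}}\label{s3}

Take $D\Phi(0)$ lower triangular, so that $\Phi_i=\mu_ix_i+\cdots$
with $\mu_i\ne0$. Then every monomial satisfies
$x^{\mathbf k}\circ\Phi=\mu^{\mathbf k}x^{\mathbf k}+\cdots$. If
$G=ax^{\mathbf k}+\cdots$ and $H=bx^{\mathbf l}+\cdots$ with $ab\ne0$,
and $G/H$ is invariant under $\Phi$, then
\[
0=H\,(G\circ\Phi)-G\,(H\circ\Phi)
=ab\,(\mu^{\mathbf k}-\mu^{\mathbf l})\,x^{\mathbf k+\mathbf l}+\cdots.
\]
Thus $v(G)-v(H)$ lies in the group
$\{\mathbf k\in\mathbb Z^n:\ \mu^{\mathbf k}=1\}$. This replaces Lemma
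\ref{l1}. Polynomials in invariant functions are invariant, so the
proof of Theorem \ref{t1} applies unchanged with this group in place
of $\mathcal R$. \qed

\smallskip

Theorem \ref{t2} yields the two periodic results
\cite[Theorems 3 and 4]{CLZ}, which give the same bound with $\mu$ the
multipliers.

\smallskip

Near a periodic orbit of \eqref{e1}, take flow--box coordinates
$(s,y)$ at a point of the orbit, and a section $s=s_0$ on which no
denominator vanishes identically. The first integrals do not depend on
$s$, so they restrict to independent invariants of the Poincar\'e map
of this section.

\smallskip

For a $2\pi$--periodic system $\dot x=f(t,x)$ with $f(t,0)=0$, let
$F_i(t,x)$ be $2\pi$--periodic generalized rational first integrals
that are independent in $x$. Fix a non--zero maximal minor of their
Jacobian matrix in $x$, and choose $t_0$ so that neither this minor
nor any denominator vanishes identically on $t=t_0$. Then the
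$F_i(t_0,\cdot)$ are independent invariants of the map from time $t_0$
to time $t_0+2\pi$, whose linear part is conjugate to the monodromy
operator.

\end{document}
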